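# Weak actions of generalized ∞-operads are enrichments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heine identified ∞-categories with a weak action of a non-symmetric ∞-operad with ∞-categories enriched in presheaves on its monoidal envelope. We extend this equivalence to all generalized non-symmetric ∞-operads. It follows that the enrichments of Lurie and of Gepner–Haugseng agree over every (∞,2)-category, double ∞-category and virtual double ∞-category. In general the enriching base is not associative. We prove that it can be chosen to be a locally presentable (∞,2)-category precisely when a certain functor is flat.

## 1. Motivation and overview

Gepner and Haugseng [GH] define an enriched ∞-category by its morphism objects and their coherent composition. Lurie [HA, §4.2.1] starts from a weak action of the base and asks that morphism objects exist. Heine [H1, Theorems 1.5–1.7] proved that the two notions agree over a non-symmetric ∞-operad $\mathcal V$. He deduced this from an equivalence
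$$\omega\mathrm{LMod}_{\mathcal V}\simeq \mathrm{Cat}_\infty^{\mathcal P\mathrm{Env}(\mathcal V)}$$
between all weakly left tensored ∞-categories and ∞-categories enriched in presheaves on the monoidal envelope.

Enrichment and weak actions are defined, in [GH] and [H1], over any *generalized* ∞-operad $\mathcal V$. This has an ∞-category $\mathcal V_{[0]}$ of *vertices* and *tight morphisms*, *edges* between vertices, and multi-morphisms from *strings* of edges to edges. Examples are (∞,2)-categories and double ∞-categories; see [HO] for a use of such enrichments. Each object of a $\mathcal V$-enriched ∞-category lies over a vertex, its *extent*. Heine's comparison assumes that $\mathcal V_{[0]}$ is contractible. We remove this hypothesis.

For vertices $a,b$, let $\mathcal E(b,a)$ be the ∞-category of strings that end in $a$, equipped with a tight morphism from their first vertex to $b$. A *flag* on a weakly left tensored ∞-category is a surjection from a space onto its space of objects.

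**Theorem 1.1** (Theorem 4.3, Lemma 4.4, Corollary 6.5). *Let $\mathcal V$ be a small generalized ∞-operad. There is a generalized ∞-operad $\mathcal B$ with space of vertices $\mathcal V_{[0]}^\simeq$ and ∞-categories of edges $\mathcal B(b,a)\simeq\mathcal P(\mathcal E(b,a))$, together with compatible equivalences*
$$\chi:\ \omega\mathrm{LMod}^{\mathrm{fl}}_{\mathcal V}\simeq\mathrm{PreCat}_\infty^{\mathcal B},\qquad \omega\mathrm{LMod}_{\mathcal V}\simeq\mathrm{Cat}_\infty^{\mathcal B}.$$
*If $\mathcal V$ is an ∞-operad, then $\mathcal B\simeq\mathcal P\mathrm{Env}(\mathcal V)$.*

Let $\mathcal V^{\mathrm{gl}}\subset\mathcal V$ consist of the morphisms whose tight components are invertible. It has the same enriched precategories as $\mathcal V$, and its enriched functors are those that preserve extents.

**Theorem 1.2** (Theorems 5.3, 5.5). *There is an embedding $\mathcal V^{\mathrm{gl}}\subset\mathcal B$, and $\chi$ restricts to an equivalence*
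$$\mathrm{Cat}_\infty^{\mathcal V,\mathrm{Lur}}\simeq\mathrm{Cat}_\infty^{\mathcal V^{\mathrm{gl}}}$$
*between $\mathcal V$-enriched ∞-categories in the sense of Lurie and of Gepner–Haugseng. For $\mathcal M$ enriched and $\mathcal N$ weakly left tensored, $\mathrm{LaxLinFun}_{\mathcal V}(\mathcal M,\mathcal N)\simeq\mathrm{Fun}^{\mathcal V}(\chi\mathcal M,\mathcal N)$.*

This gives the many-object version of [H1, Theorem 1.1].

**Corollary 1.3** (Corollary 5.6). *Closed left actions of a double ∞-category $\mathcal V$ correspond to tensored $\mathcal V$-enriched ∞-categories.*

One expects $\mathcal B$ to be a locally presentable (∞,2)-category, as it is for ∞-operads. This is false in general, and no other composition law on the same edges repairs it. Call $\mathcal V$ *right flat* if the functor sending a string to its last vertex is flat (Definition 6.1).

**Theorem 1.4** (Theorem 6.4). *The following are equivalent.*

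1. *$\mathcal V$ is right flat.*
2. *$\mathcal B$ is a locally presentable (∞,2)-category.*
3. *There is a locally presentable (∞,2)-category $\mathcal B'$ with the same vertices and ∞-categories of edges as $\mathcal B$, and an equivalence $\omega\mathrm{LMod}^{\mathrm{fl}}_{\mathcal V}\simeq\mathrm{PreCat}_\infty^{\mathcal B'}$ compatible with underlying graphs.*

All (∞,2)-categories and all equipments are right flat. Example 6.3 is not.

The proof of Theorem 1.1 does not use Heine's theorem, enriched presheaves or endomorphism algebras. We describe a weak action by its chains of morphisms, which form a right fibration of double ∞-categories. We then read this fibration as an algebra in spans. The argument works for a class of algebraic patterns that also covers weak biactions.

### Overview

Section 2 introduces these patterns, and Section 3 the description by chains. Section 4 constructs $\mathcal B$ and $\chi$. Section 5 treats morphism objects and tensors, and Section 6 associativity.

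### Related work

The later comparisons known to us also have a base with one vertex: Heine [H2] treats biactions of ∞-operads, and Reutter–Zetto [RZ] give a model by marked modules. For ordinary categories, the link between weak actions and enrichment in presheaves goes back to Wood [W]; see Arkor [A, §9] for bicategories. Corollary 1.3 for ordinary bicategories is due to Gordon–Power [GP].

Blom–Loubaton–Ruit [BLR, Theorem D] describe the fibrous objects of any algebraic pattern as Segal presheaves on trees. Proposition 3.3 is a variant with a larger indexing category, and is related to the squares construction of [LR]. We prove it directly. Our use of spans rests on Haugseng [Ha] and follows Blom's straightening of arbitrary functors [Bl] (see also [H3]). The final chains in Section 5 adapt Lurie's enriched strings [HA, §4.7.1].

### Notation and terminology

We follow [H1], but write $\mathcal V$ and $\mathcal M$ for the total ∞-categories $\mathcal V^\otimes$ and $\mathcal M^\circledast$. We put $\mathrm{Ass}=\Delta^{\mathrm{op}}$. A map of spaces is *surjective* if it is so on $\pi_0$. Large bases are treated by enlarging the universe.

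A *locally presentable (∞,2)-category* is a double ∞-category whose vertices form a space, whose ∞-categories of edges are presentable, and whose composition preserves colimits in each variable. We impose no completeness condition on it.

## 2. Weak actions as fibrous objects

In this section we isolate the properties of weak actions that the proof needs.

**Notation 2.1.** Let $\mathcal V\to\mathrm{Ass}$ be a generalized ∞-operad. Its objects over $[n]$ are the strings of length $n$. We call the cocartesian lifts $v\to v_{[i,j]}$ of subinterval inclusions *projections*, and write $v_{[i]}$ for the $i$-th vertex. If $u$ ends and $w$ begins in $a$, the Segal conditions make the concatenation $u*w$ the pullback $u\times_a w$ in $\mathcal V$. A morphism $u\to w$ over $\phi:[m]\to[n]$ has *tight components* $u_{[\phi(i)]}\to w_{[i]}$.

**Definition 2.2.** A *unary pattern* is a small ∞-category $\mathcal O$ with a factorization system (inert, active) and a class of *elementary* objects, such that for each $v$ the ∞-category of inert morphisms from $v$ to elementary objects is trivial. We denote its object by $\tau_v:v\to e(v)$.

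This is a special kind of algebraic pattern [CH1]. The elementary objects and the inert morphisms between them form a space $E$. Recall that if $i$ and $ki$ are inert, then so is $k$. Hence:

$(\ast)$ *An inert morphism $t\to a$ with $a\in E$ has a contractible space of extensions along any inert morphism $t\to t'$, and the extension is inert.*

**Definition 2.3.** A functor $p:\mathcal M\to\mathcal O$ of small ∞-categories is *fibrous* if inert morphisms have cocartesian lifts with any given source and cartesian lifts with any given target, and these two kinds of lifts coincide. We call these lifts *inert*. Fibrous objects, and functors over $\mathcal O$ preserving inert morphisms, form an ∞-category $\mathrm{Fib}(\mathcal O)$.

Put $E_{\mathcal M}=E\times_{\mathcal O^\simeq}\mathcal M^\simeq$. A *flag* is a surjection of small spaces $X\to E_{\mathcal M}$. Pairs $(\mathcal M,X)$ form an ∞-category $\mathrm{Fib}^{\mathrm{fl}}(\mathcal O)$. Forgetting the flag is left adjoint to the embedding $\mathcal M\mapsto(\mathcal M,E_{\mathcal M})$.

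**Example 2.4.** A generalized ∞-operad $\mathcal V$ is a unary pattern:

- the inert morphisms are the projections $v\to v_{[i,n]}$ onto final segments;
- the active morphisms are those over maps preserving the minimum;
- the elementary objects are the vertices, so $E=\mathcal V_{[0]}^\simeq$.

From now on "inert" and "active" have this meaning.

By [H1, §3.1], $p:\mathcal M\to\mathcal V$ is weakly left tensored if inert morphisms have cocartesian lifts, the lifts of each $\tau_v$ are also cartesian, and each $\mathcal M_v\to\mathcal M_{e(v)}$ is an equivalence. By cancellation the last two conditions then hold for all inert morphisms. Thus $\omega\mathrm{LMod}_{\mathcal V}=\mathrm{Fib}(\mathcal V)$, and we put $\omega\mathrm{LMod}^{\mathrm{fl}}_{\mathcal V}=\mathrm{Fib}^{\mathrm{fl}}(\mathcal V)$.

In the same way, weakly bitensored ∞-categories are the fibrous objects for the product of this pattern with the mirror image of a second one.

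**Definition 2.5.** A morphism $f:u\to v$ of $\mathcal O$ is *stationary* if $\tau_vf$ is inert. We use the same definition in a fibrous $\mathcal M$, where $\tau$ denotes the inert morphism to an object of $E_{\mathcal M}$.

Stationary morphisms form a wide subcategory $\mathcal O^{\mathrm{st}}$ containing the inert ones. The inclusion $E\subset\mathcal O^{\mathrm{st}}$ is full, with left adjoint $e$ and unit $\tau$. The fiber $\mathcal I_a$ of $e$ over $a$ is the full subcategory of $\mathcal O_{/a}$ on the inert morphisms, and it has the final object $a$.

**Lemma 2.6.** *Let $\mathcal M$ be fibrous. Stationary morphisms of $\mathcal O$ have cartesian lifts, and these are exactly the stationary morphisms of $\mathcal M$.*

*Proof.* Since $\tau_n$ is cartesian, $f:m\to n$ is cartesian if and only if $\tau_nf$ is. This gives the second claim. Given $n$ over $v$ and a stationary $g:u\to v$, lift the inert morphism $\tau_vg$ to one with the same target as $\tau_n$, and factor this lift through $\tau_n$. ∎

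## 3. From weak actions to Segal presheaves

In this section we recover a fibrous object from its chains of morphisms.

**Notation 3.1.** Let $K$ be an ∞-category with a wide subcategory of stationary morphisms. Let $\mathbb D(K)_n\subset\mathrm{Fun}([n]^{\mathrm{op}},K)$ consist of all chains $t_n\to\dots\to t_0$ and the pointwise stationary transformations. This is a Segal object in $\mathrm{Cat}_\infty$. Its levelwise maximal subspace $\mathrm NK$ is the reversed nerve of $K$. We abbreviate $\mathbb D=\mathbb D(\mathcal O)$.

**Definition 3.2.** A *Segal presheaf* on $\mathcal O$ is a map $\mathbb F\to\mathbb D$ of Segal objects in $\mathrm{Cat}_\infty$ such that each $\mathbb F_n\to\mathbb D_n$ is a right fibration, and for $n=0,1$ the classified presheaf $F$ inverts pointwise inert morphisms. These form a full subcategory $\mathrm{Seg}(\mathcal O)$ of simplicial ∞-categories over $\mathbb D$.

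For a flagged fibrous object put
$$\mathbb D(\mathcal M,X)=\mathbb D(\mathcal M)\times_{E_{\mathcal M}^{\bullet+1}}X^{\bullet+1}.$$
By Lemma 2.6 this is levelwise a right fibration over $\mathbb D$. Its fiber over $v\in\mathbb D_0$ is $X_{e(v)}$. Its fiber over $f\in\mathbb D_1$ and two given endpoints is the space of morphisms of $\mathcal M$ over $f$ between them. Inert morphisms of $\mathcal M$ are cartesian and cocartesian, so $\mathbb D(\mathcal M,X)$ is a Segal presheaf.

**Proposition 3.3.** *The functor $(\mathcal M,X)\mapsto\mathbb D(\mathcal M,X)$ is an equivalence $\mathrm{Fib}^{\mathrm{fl}}(\mathcal O)\simeq\mathrm{Seg}(\mathcal O)$.*

*Proof.* Let $\mathbb F$ be a Segal presheaf. Then $\mathbb F^\simeq$ is a Segal space over $\mathrm N\mathcal O$. Let $\mathcal M\to\mathcal O$ be its completion, so that $\mathbb F^\simeq\to\mathrm N\mathcal M$ is fully faithful and essentially surjective [R]. Every object of $\mathcal M$ over $v$ comes from a point of $F(v)$. The space of morphisms $x\to y$ over $f:u\to v$ is the fiber $F(f)_{x,y}$ of $F(f)\to F(u)\times F(v)$.

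*Step 1: a comparison map.* Declare a morphism of $[n]^{\mathrm{op}}\times[k]$ stationary if its first component is an identity. Put $Q^{n,k}=\mathbb D([n]^{\mathrm{op}}\times[k])$, so that
$$Q^{n,k}_m=\Delta([m],[n])\times\mathrm{Fun}([m]^{\mathrm{op}},[k]).$$
The constant functors span a subobject $R^{n,k}_m=\Delta([m],[n])\times[k]$, and maps $R^{n,k}\to\mathbb F$ are functors $[k]\to\mathbb F_n$. The inclusion $R^{n,k}\subset Q^{n,k}$ is levelwise cofinal, because $[k]\to\mathrm{Fun}([m]^{\mathrm{op}},[k])$ preserves final objects. It is therefore left orthogonal to $\mathbb F\to\mathbb D$.

A functor $[k]\to\mathbb F_n$ lies over a functor $\xi:[n]^{\mathrm{op}}\times[k]\to\mathcal O$. Hence it extends uniquely to a map $Q^{n,k}\to\mathbb F$ over $\mathbb D(\xi)$. Taking maximal subspaces and completing gives a lift of $\xi$ to $\mathcal M$. This is natural in $[n]$, $[k]$ and $\mathbb F$, so it defines a natural simplicial functor
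$$\eta:\mathbb F_n\to\mathrm{Fun}([n]^{\mathrm{op}},\mathcal M)$$
over $\mathrm{Fun}([n]^{\mathrm{op}},\mathcal O)$. Since $R^{n,0}=Q^{n,0}$, it extends the completion map.

*Step 2: $\mathcal M$ is fibrous.* For a stationary $g:v'\to v$ and $x\in F(v)$, let $\hat g:g^*x\to x$ be the image under $\eta$ of the lift of $g$ to $\mathbb F_0$. Let $c:f'\to f$ be a morphism of $\mathbb D_1$ with components $g$ on sources and $k$ on targets. Then $\eta$ provides a homotopy
$$h\circ\hat g\simeq\hat k\circ c^*h,\qquad\text{natural in }h\in F(f)_{x,y}.$$
If $g$ and $k$ are inert, then $c^*:F(f)_{x,y}\to F(f')_{g^*x,k^*y}$ is an equivalence. Taking $k=\mathrm{id}$ shows that $\hat g$ is cocartesian. Taking $g=\mathrm{id}$ shows that $\hat k$ is cartesian. These lifts exist with any given source or target, since $g^*$ is an equivalence. So $\mathcal M$ is fibrous.

Any morphism of $\mathbb F_0$ followed by a lift of $\tau$ lies over an inert morphism. Thus $\eta$ sends $\mathbb F_0$ into $\mathcal M^{\mathrm{st}}$, and lands in $\mathbb D(\mathcal M)$.

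*Step 3: the two constructions are inverse.* Since $F$ inverts each $\tau_v$, we have $\mathbb F_0\simeq\mathcal O^{\mathrm{st}}\times_EX$ for the space $X=|\mathbb F_0|$. The map $\eta$ induces a flag $X\to E_{\mathcal M}$ and a map $\mathbb F\to\mathbb D(\mathcal M,X)$, both natural in $\mathbb F$. This is a map of Segal objects and of levelwise right fibrations over $\mathbb D$. It is an equivalence on fibers in degree $0$ by construction, and in degree $1$ because completion is fully faithful. So it is an equivalence.

Conversely, for a flagged $(\mathcal M,X)$ the map $\mathbb D(\mathcal M,X)^\simeq\to\mathrm N\mathcal M$ is fully faithful and essentially surjective, and $|\mathbb D(\mathcal M,X)_0|\simeq X$. So the construction naturally recovers $(\mathcal M,X)$. ∎

**Remark 3.4.** Let $\varphi:\mathcal O'\to\mathcal O$ preserve inert morphisms and elementary objects. Then $\mathbb D(\varphi^*\mathcal M)\simeq\mathbb D(\mathcal O')\times_{\mathbb D(\mathcal O)}\mathbb D(\mathcal M)$. Thus Proposition 3.3 is natural in the pattern.

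## 4. The enriching base

In this section we construct $\mathcal B$, prove the main equivalence and compute the composition of $\mathcal B$.

### 4.1. The comparison

For a space $X$, let $\mathrm{Ass}_X\to\mathrm{Ass}$ be the left fibration classified by $X^{\bullet+1}$. For a generalized ∞-operad $\mathcal W$, the cartesian fibration $\mathrm{PreCat}_\infty^{\mathcal W}\to\mathcal S$ is classified by $X\mapsto\mathrm{Alg}_{\mathrm{Ass}_X}(\mathcal W)$. We write $\mathrm{Hom}(x,y)$ for the value of a precategory at $(y,x)$.

We use two facts. First, straightening gives an equivalence
$$\mathrm{Fun}(\mathrm{Ass}_X,\mathrm{Cat}_\infty)\simeq\mathrm{Fun}(\mathrm{Ass},\mathrm{Cat}_\infty)_{/X^{\bullet+1}}.\tag{4.1}$$
It matches the Segal conditions and turns restriction in $X$ into pullback.

Second, let $\mathcal C$ have pullbacks, and let $\mathrm{Span}(\mathcal C)$ be its double ∞-category of spans. By [Ha, Corollary 3.11], taking apexes identifies $\mathrm{Alg}_{\mathcal W}(\mathrm{Span}(\mathcal C))$ with the ∞-category of functors $\mathcal W\to\mathcal C$ that satisfy the Segal condition. This is natural in $\mathcal W$ and $\mathcal C$.

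**Construction 4.1.** The functor $e$ induces $\mathbb D\to E^{\bullet+1}$. Its fibers $\mathbb D(a_0,\dots,a_n)$ form a Segal functor on $\mathrm{Ass}_E$, and so a map $\mathrm{Ass}_E\to\mathrm{Span}(\mathrm{Cat}_\infty)$. Let $\mathcal R\subset\mathrm{Fun}([1],\mathrm{Cat}_\infty)$ be the full subcategory of right fibrations. It is closed under pullbacks and maps to $\mathrm{Cat}_\infty$ by taking the target. Define
$$\mathcal B\subset\mathrm{Ass}_E\times_{\mathrm{Span}(\mathrm{Cat}_\infty)}\mathrm{Span}(\mathcal R)$$
as the full subcategory of strings with the following two properties:

- each vertex is the identity fibration of some $\mathbb D(a)=\mathcal I_a$;
- each edge classifies a presheaf on some $\mathbb D(b,a)$ that inverts pointwise inert morphisms.

Then $\mathcal B$ is a generalized ∞-operad with $\mathcal B_{[0]}\simeq E$. We write $\mathcal B(b,a)$ for its ∞-category of edges with first vertex $b$ and last vertex $a$.

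A string $\vec F=(F_1,\dots,F_n)$ with $F_i\in\mathcal B(a_{i-1},a_i)$ has as apex the right fibration $\mathbb F(\vec F)\to\mathbb D(a_0,\dots,a_n)$ with fibers $\prod_iF_i(t_i\to t_{i-1})$. A multi-morphism $\vec F\to G$ is a functor $\mathbb F(\vec F)\to\mathbb F(G)$ over the functor that composes a chain.

**Definition 4.2.** Let $\mathcal W_{[0]}$ be a space. The objects of extent $a$ in a $\mathcal W$-precategory $C$ form a precategory $C_a$ enriched in the ∞-operad of edges from $a$ to $a$. We call $C$ *complete* if every $C_a$ is complete in the sense of [GH]. The complete precategories span $\mathrm{Cat}_\infty^{\mathcal W}$.

**Theorem 4.3.** *For every unary pattern there is an equivalence $\chi:\mathrm{Fib}^{\mathrm{fl}}(\mathcal O)\simeq\mathrm{PreCat}_\infty^{\mathcal B}$ over $\mathcal S_{/E}$. It restricts to an equivalence $\mathrm{Fib}(\mathcal O)\simeq\mathrm{Cat}_\infty^{\mathcal B}$.*

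*In particular, $\mathrm{Cat}_\infty^{\mathcal B}$ is a localization of $\mathrm{PreCat}_\infty^{\mathcal B}$. The local equivalences are the functors that are equivalences on all $\mathrm{Hom}(x,y)$ and essentially surjective on each $C_a$.*

*Proof.* Maps $\mathrm{Ass}_X\to\mathrm{Ass}_E$ are maps $X\to E$. By the two facts above, $\mathrm{PreCat}_\infty^{\mathcal B}$ is therefore the ∞-category of pairs consisting of a map $X\to E$ and a map of Segal objects
$$\mathbb F\to\mathbb D\times_{E^{\bullet+1}}X^{\bullet+1},$$
subject to three conditions. The map is levelwise a right fibration. It is an equivalence in degree $0$. In degree $1$ it classifies a presheaf that inverts pointwise inert morphisms.

A map $\mathbb F\to X^{\bullet+1}$ is the same as a map $\mathbb F_0\to X$. The condition in degree $0$ says that $\mathbb F_0\to\mathcal O^{\mathrm{st}}$ classifies a presheaf inverting inert morphisms and that $\mathbb F_0\to X$ exhibits $X$ as $|\mathbb F_0|$. So forgetting $X$ is an equivalence $\mathrm{PreCat}_\infty^{\mathcal B}\simeq\mathrm{Seg}(\mathcal O)$. Proposition 3.3 now gives $\chi$.

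The nullary multi-morphisms to $F\in\mathcal B(a,a)$ form the space $F(\mathrm{id}_a)$, and they are composed by evaluating at constant chains. So the underlying Segal space of $\chi(\mathcal M,X)_a$ has objects $X_a$, and has the mapping spaces, identities and composition of the fiber $\mathcal M_a$. It is complete if and only if $X_a\to\mathcal M_a^\simeq$ is an equivalence. This gives the restricted equivalence.

The localization forgets the flag. Hence it inverts a map exactly when the underlying functor $\mathcal M\to\mathcal N$ is fully faithful and essentially surjective, which is the stated condition. ∎

### 4.2. Edges as spans of presheaves

We regard $\mathcal O$ as a full subcategory of $\mathcal P(\mathcal O)$. For $a\in E$ and $S\in\mathcal P(\mathcal O)_{/a}$ put
$$\Gamma_aS=\operatorname*{colim}_{t\in\mathcal I_a,\ t\to S}t.$$
This is the coreflection onto the subcategory generated by $\mathcal I_a$ under colimits, and it preserves colimits.

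Call a map of presheaves *active* if it is right orthogonal to the inert morphisms of $\mathcal O$. Active maps are stable under composition and base change. A map $S\to b$ is active if and only if the corresponding presheaf on $\mathcal O_{/b}$ inverts inert morphisms. This condition is closed under colimits in $S$.

Let $\mathcal H(b,a)\subset\mathcal O_{/b\times a}$ be the full subcategory of spans $b\leftarrow t\to a$ with $t\to a$ inert. Let $\mathcal E(b,a)\subset\mathcal H(b,a)$ consist of those for which $t\to b$ is active. For a generalized ∞-operad this is the ∞-category in the introduction.

**Lemma 4.4.**

1. *Restriction gives $\mathcal B(b,a)\simeq\mathcal P(\mathcal E(b,a))$. The functor $F\mapsto\bar F=\operatorname{colim}_{\mathbb F(F)}t_1$ identifies this with the full subcategory of $\mathcal P(\mathcal O)_{/b\times a}$ generated by $\mathcal E(b,a)$ under colimits. Moreover $F(t_1\to t_0)\simeq\mathrm{Map}_{/b\times a}(t_1,\bar F)$.*
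2. *If $b\leftarrow S\to a$ is a span with $S\to b$ active, then $\Gamma_aS$ lies in this subcategory.*

*Proof.* If $S\to b$ is active, then $(\ast)$ shows that the presheaf $\mathrm{Map}_{/b\times a}(-,S)$ on $\mathcal H(b,a)$ inverts inert morphisms. Apply this to $S\in\mathcal E(b,a)$. It shows that the inert–active factorization of $t\to b$ gives a left adjoint to $\mathcal E(b,a)\subset\mathcal H(b,a)$.

Regard $\mathcal H(b,a)$ as the full subcategory of $\mathbb D(b,a)$ where $t_0=b$. This inclusion has the left adjoint $(t_1\to t_0)\mapsto(t_1\to b)$. The composite reflection $L:\mathbb D(b,a)\to\mathcal E(b,a)$ has pointwise inert units. By cancellation it sends pointwise inert morphisms to morphisms that are both inert and active, hence invertible.

So $\mathcal B(b,a)$ is the image of $L^*$, and $L^*$ is left Kan extension along the inclusion of $\mathcal E(b,a)$. Since $\mathcal H(b,a)\subset\mathcal O_{/b\times a}$ is full, (1) follows. For (2), note that $\Gamma_aS$ is the left Kan extension of $\mathrm{Map}_{/b\times a}(-,S)$ from $\mathcal H(b,a)$. This presheaf inverts inert morphisms, so it is extended from $\mathcal E(b,a)$. ∎

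From now on we identify $F$ with $\bar F$.

Let $\ell:\int\mathbb D(K)\to K$ be the functor on the cocartesian unstraightening that sends a chain $t_\bullet$ of length $n$ to $t_n$. It sends a morphism $\phi^*t\to t'$, where $\phi:[m]\to[n]$, to $t_n\to t_{\phi(m)}\to t'_m$. Left Kan extension of $\ell$ along the cocartesian fibration over $\mathcal B$ classified by $\vec F\mapsto\mathbb F(\vec F)$ gives a functor
$$\Pi:\mathcal B\to\mathcal P(\mathcal O),\qquad\Pi(\vec F)=\operatorname*{colim}_{\mathbb F(\vec F)}t_n.$$
It sends a vertex $a$ to $a$ and an edge $F$ to $F$.

**Proposition 4.5.**

1. *For $n\ge1$ the projections induce an equivalence*
$$\Pi(F_1,\dots,F_n)\simeq\Gamma_{a_n}\big(\Pi(F_1,\dots,F_{n-1})\times_{a_{n-1}}F_n\big).$$
2. *The span $\Pi(\vec F)$ belongs to $\mathcal B(a_0,a_n)$, and $\Pi$ induces an equivalence $\mathrm{Mul}(\vec F;G)\simeq\mathrm{Map}_{/a_0\times a_n}(\Pi\vec F,G)$.*

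*Proof.* (1) Put $\mathbb F'=\mathbb F(F_1,\dots,F_{n-1})$. By Lemma 4.4, $\mathbb F(\vec F)$ is the comma ∞-category of triples
$$t'\in\mathbb F',\qquad t\in\mathcal I_{a_n},\qquad t\to t'_{n-1}\times_{a_{n-1}}F_n\ \text{ over }a_n.\tag{4.2}$$
Its projection to $\mathbb F'$ is a cocartesian fibration. The colimit of $t$ over the fiber at $t'$ is $\Gamma_{a_n}(t'_{n-1}\times_{a_{n-1}}F_n)$. Now take the colimit over $\mathbb F'$. Both $\Gamma_{a_n}$ and base change preserve it.

(2) The first claim is clear for $n=0$. It follows inductively from (1) and Lemma 4.4(2), since the left leg of the pullback in (1) is a composite of active maps. By Lemma 4.4(1), a multi-morphism $\vec F\to G$ is a cocone from the diagram $t_n$ on $\mathbb F(\vec F)$ to $G$ over $a_0\times a_n$. This is the second claim. ∎

Thus every string in $\mathcal B$ has a universal multi-morphism, and a multi-morphism is universal exactly when $\Pi$ inverts it. The resulting composite preserves colimits in each variable. The binary composite is
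$$F\otimes G=\Gamma_a(F\times_bG)\qquad\text{for }F\in\mathcal B(c,b),\ G\in\mathcal B(b,a).$$

## 5. Morphism objects, functors and tensors

In this section $\mathcal O=\mathcal V$ is a generalized ∞-operad. Let $\mathcal M$ be weakly left tensored. For $x\in\mathcal M$ over a vertex $a$ and a string $u$ ending in $a$, let $(u,x)\to x$ be the inert lift of $u\to a$.

**Definition 5.1.** Let $x,y$ lie over vertices $a,b$. A *morphism object* of $x$ and $y$ is an edge $v$ with first vertex $b$ and last vertex $a$, together with a morphism $(v,x)\to y$ over the projection $v\to b$, with the following property. For every string $u$ ending in $a$ and every tight $f:u_{[0]}\to b$, composition identifies:

- the multi-morphisms $u\to v$ with tight components $f$ and $\mathrm{id}_a$, and
- the morphisms $(u,x)\to y$ over $u\to u_{[0]}\to b$.

Let $\mathrm{Cat}_\infty^{\mathcal V,\mathrm{Lur}}\subset\omega\mathrm{LMod}_{\mathcal V}$ be the full subcategory where all morphism objects exist.

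For ∞-operads this is the definition in [H1, §3.4]. It says precisely that $\mathrm{Hom}(x,y)\in\mathcal P(\mathcal E(b,a))$ is represented by $v$. Let $\mathcal B^{\mathrm{rep}}\subset\mathcal B$ be the full subcategory of strings all of whose edges are represented by edges of $\mathcal V$.

**Proposition 5.2.** *The functor $\Pi$ restricts to an equivalence of generalized ∞-operads $\mathcal B^{\mathrm{rep}}\simeq\mathcal V^{\mathrm{gl}}$.*

*Proof.* The concatenation $v_1*\dots*v_n$ is an iterated pullback and belongs to $\mathcal I_{a_n}$. By Proposition 4.5(1) and induction, $\Pi(v_1,\dots,v_n)$ is this concatenation, and $\Pi$ preserves projections.

Consider a morphism of $\mathcal B^{\mathrm{rep}}$ over $\phi$. Its composite with the projection to the $i$-th vertex is the projection to the $\phi(i)$-th vertex followed by an equivalence. So its image under $\Pi$ lies over $\phi$ and has invertible tight components. As $\mathrm{Ass}$ is an ordinary category, $\Pi$ is therefore a map of generalized ∞-operads $\mathcal B^{\mathrm{rep}}\to\mathcal V^{\mathrm{gl}}$.

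This map is an equivalence on vertices and essentially surjective on edges. It is an equivalence on spaces of multi-morphisms by Proposition 4.5(2). By the Segal conditions it is an equivalence. ∎

Theorem 4.3 now gives the comparison of the two models.

**Theorem 5.3.** *The functor $\chi$ identifies flagged weakly left tensored ∞-categories that have morphism objects with $\mathrm{PreCat}_\infty^{\mathcal V^{\mathrm{gl}}}$. It restricts to an equivalence $\mathrm{Cat}_\infty^{\mathcal V,\mathrm{Lur}}\simeq\mathrm{Cat}_\infty^{\mathcal V^{\mathrm{gl}}}$.*

**Remark 5.4.** Since $X$ is a space, every map $\mathrm{Ass}_X\to\mathcal V$ lands in $\mathcal V^{\mathrm{gl}}$. So no precategory is lost. The restriction on functors is necessary, because lax linear functors lie over $\mathcal V_{[0]}$. For instance, over $\mathrm{Ass}\times[1]$ there is a morphism of algebras from extent $0$ to extent $1$, and no corresponding lax linear functor.

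The omitted morphisms can still be described in Lurie's model. A morphism in $\mathrm{Alg}_{\mathrm{Ass}_X}(\mathcal V)$ is a precategory enriched in the cotensor $\mathcal V^{[1]}$, to which Theorem 5.3 applies.

Let $C:\mathrm{Ass}_X\to\mathcal V$ be a precategory and let $\mathcal N$ be weakly left tensored. Define $\mathrm{Fun}^{\mathcal V}(C,\mathcal N)$ as the ∞-category of lifts of $C$ to $\mathcal N$ that preserve inert morphisms. This is what the definition in [H1, §4.2] unwinds to.

**Theorem 5.5.** *Let $(\mathcal M,X)$ have morphism objects and put $C=\chi(\mathcal M,X)$. There is a canonical $s\in\mathrm{Fun}^{\mathcal V}(C,\mathcal M)$ such that, for every $\mathcal N$, restriction along $s$ is an equivalence*
$$\mathrm{LaxLinFun}_{\mathcal V}(\mathcal M,\mathcal N)\simeq\mathrm{Fun}^{\mathcal V}(C,\mathcal N).$$

*Proof.* Let $v_1,\dots,v_n$ be composable edges. By (4.2) and induction, $\mathbb F(v_1,\dots,v_n)$ has a final object. An object is final exactly when $t_0\to a_0$ and all the maps $t_i\to t_{i-1}*v_i$ are equivalences.

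Hence the fibers of the cocartesian fibration $\int\mathbb D(\mathcal M,X)\to\mathrm{Ass}_X$ have final objects, and these form a section. Let $s:\mathrm{Ass}_X\to\mathcal M$ be this section followed by $\ell$. The colimit defining $\Pi$ is the value at the final object, so $s$ lifts $C$. The functor $s$ sends an inert morphism to a stationary morphism over an inert one. Such a morphism is inert by Lemma 2.6.

We claim that $\mathbb D(s):\mathbb D(\mathrm{Ass}_X)\to\mathbb D(\mathcal M,X)$ is levelwise cofinal. It suffices to check this over each $\vec x\in X^{n+1}$. Regarded as weakly tensored over itself, $\mathrm{Ass}_X$ has the morphism objects $(y,x)$. So the fiber of the source has the final object
$$\vec x\to\vec x_{[0,n-1]}\to\dots\to x_0.$$
By the criterion above, initial segments of final chains are final. Thus $s$ sends $\vec x_{[0,i]}\to\vec x_{[0,i-1]}$ to the arrow $t_i\to t_{i-1}$ of the final chain in the target. The image chain therefore satisfies the criterion, which proves the claim.

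Now apply Proposition 3.3 to $\mathcal V$ and to $\mathrm{Ass}_X$, and use Remark 3.4:
$$\begin{aligned}\mathrm{Map}_{\mathrm{Fib}(\mathcal V)}(\mathcal M,\mathcal N)&\simeq\mathrm{Map}_{/\mathbb D}(\mathbb D(\mathcal M,X),\mathbb D(\mathcal N))\\&\simeq\mathrm{Map}_{/\mathbb D}(\mathbb D(\mathrm{Ass}_X),\mathbb D(\mathcal N))\\&\simeq\mathrm{Map}_{\mathrm{Fib}(\mathrm{Ass}_X)}(\mathrm{Ass}_X,C^*\mathcal N).\end{aligned}$$
The composite is restriction along $s$. Replacing $\mathcal N$ by its cotensors $\mathcal N^K$ gives the equivalence of ∞-categories. ∎

For an ∞-operad, this universal property also characterizes Heine's left adjoint $\mathrm L$ [H1, §6]. So in that case the equivalence of Theorem 5.3 is his.

Now let $\mathcal V$ be a double ∞-category. A weakly left tensored $p:\mathcal M\to\mathcal V$ is *left tensored* if the morphisms of $\mathcal V$ that are cocartesian over $\mathrm{Ass}$ have $p$-cocartesian lifts. Lifting $v\to v_{[0]}$ at $(v,x)$ then defines $v\otimes x$. The action is *closed* if, for each $x$ over a vertex $a$, the functor
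$$-\otimes x:\mathcal V_{[1]}\times_{\mathcal V_{[0]}}\{a\}\to\mathcal M_{[0]}$$
has a right adjoint relative to $\mathcal V_{[0]}$.

In a $\mathcal V$-enriched ∞-category, let $x$ have extent $a$, and let $v$ be an edge with first vertex $b$ and last vertex $a$. A *tensor* is an object $z$ of extent $b$ with a map $v\to\mathrm{Hom}(x,z)$ over $b\times a$ such that composition gives an equivalence
$$\mathrm{Map}_{/c\times b}(u,\mathrm{Hom}(z,y))\simeq\mathrm{Map}_{/c\times a}(u*v,\mathrm{Hom}(x,y))\tag{5.1}$$
for all $y$ of extent $c$ and all $u\in\mathcal E(c,b)$.

**Corollary 5.6.** *The functor $\chi$ identifies closed left actions of $\mathcal V$ and linear functors with the $\mathcal V$-enriched ∞-categories that have all tensors and the functors that preserve extents and tensors.*

*Proof.* Let $\mathcal M$ be left tensored. Composing a string to an edge induces an equivalence on both spaces in Definition 5.1. So it suffices to test that definition on edges $u$. There it says that $v\otimes x\to y$ is the counit of a relative right adjoint. Hence the action is closed if and only if morphism objects exist.

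Assume now that $\mathcal M$ has morphism objects. Since the inert morphisms $\tau$ are cartesian, a morphism of $\mathcal M$ is $p$-cocartesian as soon as it passes the test against objects $y$ over vertices. Every cocartesian morphism of $\mathcal V$ is a composite of morphisms of two kinds.

The first kind is a cocartesian morphism $u\to u'$ over a map preserving the maximum. It is stationary. It induces an equivalence on maps to the edge $\mathrm{Hom}(x,y)$ over any fixed map in $\mathrm{Ass}$. So its stationary lift $(u,x)\to(u',x)$ is always $p$-cocartesian.

The second kind is a projection $u*v\to u$ that deletes the last edge. A morphism $(v,x)\to z$ over $v\to b$ induces lifts $(u*v,x)\to(u,z)$. These are $p$-cocartesian for all $u$ exactly when (5.1) holds. Conversely, in a left tensored $\mathcal M$ the cocartesian lifts have this form with $z=v\otimes x$, by uniqueness of the cocartesian lift of $u*v\to b$.

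So $\mathcal M$ is left tensored if and only if it has all tensors. Lax linear functors preserve stationary morphisms, so they are linear if and only if they preserve tensors. ∎

## 6. Associativity of the base

In this section we determine when the enriching base can be an (∞,2)-category.

**Definition 6.1.** Let $\mathcal V^{\max}\subset\mathcal V$ consist of the morphisms over maps preserving the maximum. Let $\epsilon:\mathcal V^{\max}\to\mathcal V_{[0]}$ take the last vertex. We call $\mathcal V$ *right flat* if $\epsilon$ is flat in the sense of [HA, §B.3]. This means that for every $\gamma:t\to u$ in $\mathcal V^{\max}$ and every factorization of $\epsilon(\gamma)$, the ∞-category of factorizations of $\gamma$ lifting it is weakly contractible.

**Lemma 6.2.** *The following are equivalent.*

1. *$\mathcal V$ is right flat.*
2. *For every string $u$ ending in $b$ and every tight $f:a\to b$, the counit $\Gamma_a(u\times_ba)\to u\times_ba$ is an equivalence.*
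3. *For all such $u,f$ and every tight $g:a'\to a$, the induced map*
$$\alpha:\Gamma_{a'}\big(\Gamma_a(u\times_ba)\times_aa'\big)\to\Gamma_{a'}(u\times_ba')$$
*is an equivalence.*

*Proof.* The fiber of the counit over a point $t\to u\times_ba$ is the realization of the ∞-category of its factorizations through objects $r\in\mathcal I_a$. Suppose $t\to a$ lies over the $i$-th vertex of $t$. Then the point and all its factorizations factor uniquely through the projection $t\to t_{[0,i]}$.

So it suffices to consider points for which $t\to a$ is a composite $t\to a'\xrightarrow{g}a$ with $t\in\mathcal I_{a'}$. These are the points tested in (3). For them, the ∞-category of factorizations is the one in Definition 6.1. ∎

Condition (2) holds if $\mathcal V_{[0]}$ is a space. It also holds if $\mathcal V$ has restrictions, as equipments do, since then $u\times_ba$ is represented by a string ending in $a$.

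**Example 6.3.** Let $\mathcal V_{[0]}$ be the poset $a'\to a\to b$ with an additional isolated vertex $c$. Take two edges $t,u$ with first vertex $c$ and last vertices $a',b$ respectively. Take one non-identity multi-morphism $t\to u$, with tight components $\mathrm{id}_c$ and $a'\to b$. There are no longer strings and no nullary multi-morphisms.

This is a generalized ∞-operad. The only string ending in $a$ is $a$ itself, and it has no map to $u$. So $t\to u$ has no factorization over $a'\to a\to b$, and $\mathcal V$ is not right flat.

The *underlying graph* of a precategory consists of $X\to E$ and the family of edges $\mathrm{Hom}(x,y)$.

**Theorem 6.4.** *Conditions (1), (2) and (3) of Theorem 1.4 are equivalent.*

*Proof.* (1) ⇒ (2). Let $u\in\mathcal E(c,b)$ and $w\in\mathcal E(b,a)$. By Lemma 6.2, $u\times_bw_{[0]}$ is a colimit of strings $r$ ending in $w_{[0]}$. Hence
$$u\times_bw=(u\times_bw_{[0]})\times_{w_{[0]}}w$$
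is a colimit of the strings $r*w\in\mathcal I_a$, and is fixed by $\Gamma_a$. Passing to colimits, we can drop $\Gamma$ from Proposition 4.5(1). So $\Pi(\vec F)$ is the iterated pullback of the $F_i$.

It follows that $\Pi$ inverts every morphism $\vec F\to\vec G$ whose components are universal multi-morphisms. Therefore universal multi-morphisms are closed under substitution. This is the criterion of [H1, §2] for a corepresentable generalized ∞-operad to be a double ∞-category. Local presentability follows from Lemma 4.4 and Proposition 4.5.

(2) ⇒ (3) is Theorem 4.3.

(3) ⇒ (1). We first construct some $\mathcal B$-precategories.

*Test objects.* Let $S_i\in\mathcal B(a_{i-1},a_i)$ for $1\le i\le n$. For $i\le j$ put
$$A_{ij}=S_{i+1}\times_{a_{i+1}}\dots\times_{a_{j-1}}S_j,$$
so that $A_{ii}=a_i$. For $i>j$ put $A_{ij}=\emptyset$. The simplex $(S_1,\dots,S_n)$ of $\mathrm{Span}(\mathcal P(\mathcal V))$ gives a Segal functor on $(\Delta_{/[n]})^{\mathrm{op}}$. Taking coproducts yields a Segal object of $\mathcal P(\mathcal V)$ with objects $\coprod a_i$ and morphisms $\coprod A_{ij}$. Complete it pointwise and unstraighten. This gives a cartesian fibration over $\mathcal V$ with objects $x_i$ over $a_i$, where $A_{ij}$ parametrizes morphisms from $x_j$ to $x_i$.

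Consider the full subcategory on the pullbacks $(t,x_j)$ of the $x_j$ along inert morphisms. The morphisms $(t,x_j)\to(t',x_i)$ over a given $t\to t'$ form the space $\mathrm{Map}_{/a_i\times a_j}(t,A_{ij})$. Since $A_{ij}\to a_i$ is active, $(\ast)$ shows that this subcategory is fibrous.

Flagged by the $x_i$, it gives a $\mathcal B$-precategory $P(S_1,\dots,S_n)$. Writing $C_{ij}=\mathrm{Hom}_C(x_j,x_i)$ for any precategory $C$, we have $P_{ij}=\Gamma_{a_j}A_{ij}$. Composition is induced by the counits and by $A_{ij}\times_{a_j}A_{jk}=A_{ik}$. The construction is natural in the Segal object.

*The free precategory.* Fix $u,f,g$ as in Lemma 6.2, and regard them as composable edges of $\mathcal B$ with vertices $u_{[0]},b,a,a'$. Let $T$ be the free $\mathcal B'$-precategory on this linear graph, with objects $x_0,\dots,x_3$.

In a locally presentable (∞,2)-category, the morphism objects of the free precategory on a graph with a set of objects are the coproducts, over all paths, of the composites. This is the formula for operadic left Kan extension ([CH2]; see [H1, §9]). By associativity in $\mathcal B'$, the restriction $T'$ of $T$ to $x_0,x_2,x_3$ is thus free on the linear graph $(T_{02},g)$. The equivalence in (3) preserves restrictions and free objects. So we may regard $T$ and $T'$ as $\mathcal B$-precategories with the same two freeness properties.

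Put $P=P(u,f,g)$ and $P'=P(P_{02},g)$, labelling the objects of $P'$ by $x_0,x_2,x_3$. The counit $P_{02}\to u\times_ba$ induces a functor $P'\to P$. It is the identity on the entries $02$ and $23$, and it is the map $\alpha$ of Lemma 6.2 on the entry $03$.

Freeness of $T$ gives a functor $T\to P$. Freeness of $T'$ lifts its restriction to a functor $T'\to P'$. Let $\beta:T_{03}\to P'_{03}$ be the induced map. Composition in $T$ gives maps
$$\gamma:u\otimes(f\otimes g)\to T_{03},\qquad\delta:\Pi(u,f,g)\to T_{03}.$$
By the associativity of composition in $T$, the map $\delta$ factors through $\gamma$, and also through $(u\otimes f)\otimes g$.

The map $\alpha\beta\gamma$ is given by composition in $P$. It is an equivalence, because $f\otimes g=a'=P_{13}$ and $u\otimes P_{13}=\Gamma_{a'}(u\times_ba')=P_{03}$. The map $\beta\delta$ is the composite
$$\Pi(u,f,g)\to(u\otimes f)\otimes g\to P_{02}\otimes g\to P'_{03}.$$
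The first map is an equivalence by Proposition 4.5(1), and the other two by the description of composition in $P$ and $P'$.

Thus $\beta\gamma$ has both a left and a right inverse. So $\beta\gamma$ is an equivalence, and then so is $\alpha$. By Lemma 6.2, $\mathcal V$ is right flat. ∎

Finally we recover Heine's base.

**Corollary 6.5.** *If $\mathcal V$ is an ∞-operad, the embedding $\mathcal V\subset\mathcal B$ induces a monoidal equivalence $\mathcal P\mathrm{Env}(\mathcal V)\simeq\mathcal B$.*

*Proof.* Here $\mathcal V^{\mathrm{gl}}=\mathcal V$, and $\mathcal B$ is presentably monoidal by Theorem 6.4. The ∞-category $\mathcal E(*,*)$ consists of strings and of morphisms over maps preserving both endpoints. So it is the underlying ∞-category of $\mathrm{Env}(\mathcal V)$.

The embedding extends to a monoidal functor $\mathrm{Env}(\mathcal V)\to\mathcal B$ that takes composites of strings. By Proposition 4.5 this functor is computed by $\Pi$. By Proposition 5.2 it is therefore the Yoneda embedding of $\mathcal E(*,*)$. Its colimit-preserving monoidal extension is an equivalence. ∎
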